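\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title{Sections of the end charge homomorphism and mass transfer in compact shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmprime}{Theorem 1.2$'$}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\baselineskip 6mm

\begin{abstract}
Let $M$ be a noncompact connected topological manifold with a good Radon measure $\omega$ that vanishes on the boundary. T.~Yagasaki proved that the end charge homomorphism of Alpern and Prasad has a continuous section, and that the section can be chosen continuously in the measure. We give a short proof of both statements. The homeomorphism with a prescribed charge is obtained as $g^{-1}f$, where each of $f$ and $g$ is supported in a sequence of disjoint compact shells. The only substantial input is Fathi's parametrized Oxtoby--Ulam theorem for a closed disk. The mapping theorem, the engulfing isotopies and the equicontinuity estimates of the original proof are not needed.
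\end{abstract}

\maketitle

\section{Introduction}

This article concerns the realization of a prescribed mass flow toward the ends of a manifold by measure-preserving homeomorphisms. Throughout, $M$ is a noncompact connected separable metrizable $n$-manifold, possibly with boundary, and $\omega$ is a good Radon measure on $M$ with $\omega(\partial M)=0$.

An $\omega$-preserving homeomorphism which fixes every end of $M$ may still carry mass from one end to another. S.~R.~Alpern and V.~S.~Prasad \cite[Chapter 14]{AP} recorded this flow by the end charge homomorphism
\[ c^\omega:\cH_{E_M}(M;\omega)\longrightarrow \cS(M,\omega). \]
Its target consists of the finitely additive signed measures on the space $E_M$ of ends which have total mass zero and vanish on the $\omega$-finite ends. T.~Yagasaki \cite{Ya1} established the next two theorems, and our purpose is to prove them more simply. We write $\cM_\omega$ for the space of Radon measures with the same null sets as $\omega$; in \cite{Ya1} it is called $\cM_g^\partial(M,\omega\mbox{-reg})$. The remaining notation is explained in Section 2.

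\begin{theorem}
The homomorphism $c^\omega$ has a continuous section $s:\cS(M,\omega)\to\cH_\partial(M;\omega)_1$ with $s(0)=id_M$.
\end{theorem}

\begin{theorem}
Let $P$ be an arbitrary topological space, and let $\mu:P\to\cM_\omega$ and $a:P\to\cS(E_M)$ be continuous maps with $a_p\in\cS(M,\mu_p)$ for all $p$. Then some continuous map $h:P\to\cH_\partial(M;\omega\mbox{\rm -reg})_1$ satisfies, for all $p\in P$,
\[ (1)\ h_p\in\cH_\partial(M;\mu_p)_1,\qquad (2)\ c^{\mu_p}_{h_p}=a_p,\qquad (3)\ h_p=id_M \text{ whenever } a_p=0. \]
\end{theorem}

The set of $\mu_p$-finite ends is allowed to vary with $p$. As in \cite{Ya1}, Theorem 1.1 has the following consequence.

\begin{corollary}
The group $\cH_{E_M}(M;\omega)$ is homeomorphic to ${\rm Ker}\,c^\omega\times\cS(M,\omega)$ and strongly deformation retracts onto ${\rm Ker}\,c^\omega$.
\end{corollary}

The proof in \cite{Ya1} follows the method of R.~Berlanga \cite{Be2}. A measure-theoretic refinement of the mapping theorem \cite{Be1} replaces $M$ by a cube with a $0$-dimensional set removed. Mass is then moved by engulfing isotopies, alternately in two sequences of homeomorphisms. The supports of successive corrections overlap, so equicontinuity and diameter estimates are carried through the induction to make the sequences converge. A further result of \cite{Be2} places $h_p$ in the required path-component. The later smooth version \cite{Ya2} also rests on equicontinuous engulfing isotopies, built there from a triangulation.

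We solve a linear problem for measures first. Since a charge $a$ vanishes on the finite ends, it can be represented far out in $M$ by a compactly supported signed measure $\sigma$ with $|\sigma|\le\mu/3$. Take $\sigma^0=0$ and a sequence $\sigma^1,\sigma^2,\dots$ of such representatives escaping rapidly to infinity. Consecutive terms represent the same charge, so a homeomorphism $u^j$ supported in a distant compact shell carries $\mu$ to $\mu+(-1)^j(\sigma^{j+1}-\sigma^j)$. The even shells are disjoint, and so are the odd shells. Hence the even $u^j$ fit together to a homeomorphism $f$ and the odd ones to a homeomorphism $g$, without any estimate. One telescoping sum shows that $g^{-1}f$ preserves $\mu$ and has charge $a$. The conditions on the measures are convex, so partitions of unity take care of the parameter. Apart from textbook facts on measures and ends, we use only the disk case of A.~Fathi's theorem for compact manifolds \cite{Fa}, which is also an input of \cite{Ya1}.

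Several ingredients are borrowed. The form $h=g^{-1}f$ with $f_\ast\mu=g_\ast\mu$, and the computation of the charge by comparing $f^{-1}(C)$ with $g^{-1}(C)$, come from \cite{Ya1}. Moving mass one chart at a time goes back to J.~Moser \cite{Mo}. Reduction to compact pieces is the method of R.~E.~Greene and K.~Shiohama \cite{GS} for volume forms; see \cite{PT} for families over a compact base. The use of two families of disjoint shells is a familiar device for factoring a given transformation of an open manifold (cf.\ \cite{Mc, Sc}). What we add is the representation of the charge by small signed measures, which lets this device construct the transformation.

Section 2 fixes notation and states Fathi's theorem. Section 3 treats mass transfer with compact support. In Section 4 we construct $h$ for separable metrizable $P$, and in Section 5 we deduce the statements above.

\section{Radon measures and end charges}

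\subsection{Measures and homeomorphisms}
A Radon measure is \emph{good} if it has no atoms and is positive on nonempty open sets. Spaces of measures carry the weak topology, defined by integration of continuous functions with compact support. The set $\cM_\omega$ is convex, and its members are good and vanish on $\partial M$. We use two standard facts (cf.\ \cite[\S\S 30--31]{Ba}), in which $\Fr$ denotes the frontier in $M$.
\begin{itemize}
\item[(M1)] $\cM_\omega$ is separable and metrizable.
\item[(M2)] If $B$ is a relatively compact Borel set with $\omega(\Fr B)=0$, then $\nu(B)$ and $\nu|_B$ depend continuously on $\nu\in\cM_\omega$.
\end{itemize}

Let $\cH_\partial(M)$ be the topological group of homeomorphisms of $M$ fixing $\partial M$ pointwise, with the compact-open topology. Its subgroups $\cH_\partial(M;\mu)$ and $\cH_\partial(M;\omega\mbox{-reg})$ are defined by the conditions $h_\ast\mu=\mu$ and $h_\ast\omega\in\cM_\omega$, where $(h_\ast\mu)(B)=\mu(h^{-1}(B))$. For $\mu\in\cM_\omega$ the first subgroup lies in the second. The subscript $1$ indicates the path-component of the identity.

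The following is the disk case of Fathi's parametrized form of the Oxtoby--Ulam theorem \cite{OU}.

\begin{theorem}[{\cite[Theorem 3.3]{Fa}}]\label{t-fathi}
Let $D$ be a closed $n$-disk and $\alpha$ a good probability measure on $D$ with $\alpha(\partial D)=0$. On the space of probability measures $\beta$ with the same null sets as $\alpha$, there is a continuous map $\beta\mapsto\Phi(\beta)\in\cH_\partial(D)$ such that $\Phi(\beta)_\ast\alpha=\beta$.
\end{theorem}

\subsection{Ends and the end charge homomorphism} (cf.\ \cite[Chapter 14]{AP})
An end $e$ of $M$ selects a component $e(K)$ of $M-K$ for every compact set $K$, compatibly with inclusions. The ends form a compact metrizable $0$-dimensional space $E_M$, so the algebra $\cQ(E_M)$ of its clopen subsets is countable.

For compact $K\subset M$ let $\cB[K]$ be the collection of Borel sets $C\subset M$ with $\Fr C\subset K$. It contains all Borel subsets of $K$ and all components of $M-K$. Let $\cB_c(M)$ be the union of the collections $\cB[K]$. For $C\in\cB_c(M)$, let $E_C$ be the set of ends $e$ such that some $e(K)$ lies in $C$. The sets $E_C$ are exactly the members of $\cQ(E_M)$, and changing $C$ within a compact set does not change $E_C$.

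For fixed $K$ only finitely many components $A_1,\dots,A_\ell$ of $M-K$ have the form $e(K)$. If $C\in\cB[K]$, then each component of $M-K$ either lies in $C$ or misses $C$, and
\begin{equation}\label{e-ends}
E_C=\bigsqcup_{A_k\subset C}E_{A_k}.
\end{equation}

The space $\cS(E_M)\subset\R^{\cQ(E_M)}$ of \emph{end charges} consists of the finitely additive functions and has the product topology. Let $\mu\in\cM_\omega$. An end $e$ is \emph{$\mu$-finite} if $\mu(e(K))<\infty$ for some $K$. The linear subspace $\cS(M,\mu)$ consists of the charges $a$ such that $a(E_M)=0$ and $a(F)=0$ for every clopen set $F$ of $\mu$-finite ends. On the group $\cH_{E_M}(M;\mu)$ of $\mu$-preserving homeomorphisms fixing every end, the formula
\[ c^\mu_h(E_B)=\mu(B-h(B))-\mu(h(B)-B)\qquad(B\in\cB_c(M)) \]
defines a continuous homomorphism $c^\mu$ into $\cS(M,\mu)$ \cite[Section 14.9]{AP}.

\section{Mass transfer with compact support}

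\subsection{Transfer in a fixed open set}
We first pass from a disk to an open subset of $M$. For $U\subset M$ open and $L\subset U$ compact, let $\Omega(U,L)$ be the space of pairs $(\nu,\nu')\in\cM_\omega\times\cM_\omega$ such that $\nu=\nu'$ on $M-L$ and $\nu(A\cap L)=\nu'(A\cap L)$ for every component $A$ of $U$.

\begin{lemma}\label{l-fixed}
There are a compact set $W\subset U$ and a continuous map $T:\Omega(U,L)\to\cH_\partial(M)$ such that
\[ T(\nu,\nu')_\ast\nu=\nu',\qquad \Supp T(\nu,\nu')\subset W,\qquad T(\nu,\nu)=id_M. \]
\end{lemma}

\begin{proof}
We may ignore the last condition, since it is achieved by passing to $T(\nu,\nu')T(\nu,\nu)^{-1}$. Call a compact set $W$ \emph{flexible} if $\omega(\Fr W)=0$ and there is a continuous map $T_W:\Omega(M,W)\to\cH_\partial(M)$ satisfying the first two conditions.

(1) \emph{Every point has arbitrarily small flexible neighborhoods.}
Let $D$ be a small closed round ball, or half-ball, about the point in a chart. For all but countably many radii we have $\omega(\partial D)=0$. Write $\nu_D=\nu|_D/\nu(D)$ and apply Theorem \ref{t-fathi} with $\alpha=\omega_D$. Define $T_D(\nu,\nu')$ as $\Phi(\nu'_D)\Phi(\nu_D)^{-1}$ on $D$ and as the identity elsewhere. This is continuous by (M2).

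(2) \emph{If $V$ and $W$ are flexible and $\omega(V\cap W)>0$, then $V\cup W$ is flexible.}
Put $X=V-W$, $Y=W-V$ and $Z=V\cap W$. Given $(\nu,\nu')\in\Omega(M,V\cup W)$, let $m$ be the common mass of $V\cup W$ and let $\e=\nu'(W)/m\in(0,1]$. Define $\nu_1$ and $\nu_2$ to equal $\nu$ outside $V\cup W$, and on $V\cup W$ set
\[ \nu_1=\nu|_X+\e\,\nu|_Y+b_1\,\omega|_Z,\qquad \nu_2=\nu'|_X+\e\,\nu|_Y+b_2\,\omega|_Z, \]
where $b_1$ and $b_2$ are chosen to give $V\cup W$ mass $m$. These constants are positive, because
\[ b_1\,\omega(Z)\ge\nu(Z)>0,\qquad b_2\,\omega(Z)=\nu'(W)-\e\,\nu(Y)=\e\,\nu(V)>0. \]
So $\nu_1,\nu_2\in\cM_\omega$, and they depend continuously on $(\nu,\nu')$ by (M2). In the sequence $\nu,\nu_1,\nu_2,\nu'$, consecutive measures differ only on $W$, $V$, $W$ respectively, and have equal mass there. We can therefore put
\[ T_{V\cup W}(\nu,\nu')=T_W(\nu_2,\nu')\,T_V(\nu_1,\nu_2)\,T_W(\nu,\nu_1). \]

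(3) The set $L$ meets finitely many components $A$ of $U$, and each $A\cap L$ is compact. By (1) and the connectedness of $A$, we can cover $A\cap L$ by a finite sequence of flexible subsets of $A$ such that the interior of each, after the first, meets the interior of an earlier one. Their union $W_A$ is flexible by (2). For $(\nu,\nu')\in\Omega(U,L)$, let $\nu^A$ equal $\nu'$ on $W_A$ and $\nu$ elsewhere. Then $(\nu,\nu^A)\in\Omega(M,W_A)$. Since the sets $W_A$ are disjoint, we may take $W=\bigcup_AW_A$ and $T(\nu,\nu')=\prod_AT_{W_A}(\nu,\nu^A)$.
\end{proof}

\subsection{Transfer outside a varying compact set}
Fix a proper continuous function $r:M\to[1,\infty)$ and put $K_t=\{r\le t\}$ for $t\in\R$. In particular $K_0=\emptyset$. From here to the end of Section 4, $P$ is a separable metrizable space and $\mu:P\to\cM_\omega$ is continuous. Partitions of unity on $P$ are countable and locally finite, with closed supports contained in members of the given open cover.

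\begin{defi}
A \emph{c-family} is a weakly continuous family $\tau=(\tau_p)_{p\in P}$ of finite signed Borel measures on $M$ whose supports lie, locally in $p$, in a common compact set.
\end{defi}

\begin{lemma}\label{l-moving}
Let $t:P\to\R$ be continuous, and let $\tau$ be a c-family such that $\mu_p+\tau_p\in\cM_\omega$ and $\tau_p(C)=0$ for all $p\in P$ and $C\in\cB[K_{t(p)}]$. Then there are continuous maps $u:P\to\cH_\partial(M)$ and $R:P\to\R$ such that, for all $p\in P$,
\begin{itemize}
\item[(i)] $(u_p)_\ast\mu_p=\mu_p+\tau_p$,
\item[(ii)] $\Supp u_p\subset K_{R(p)}-K_{t(p)-1}$,
\item[(iii)] $u_p=id_M$ if $\tau_p=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $q\in P$ has an open neighborhood $O$ on which $|t-t(q)|<1/4$ and the supports of the $\tau_p$ lie in a fixed $K_d$. Put
\[ U=\{r>t(q)-1/2\},\qquad L=\{t(q)-1/4\le r\le d\}. \]
For $p\in O$ the hypothesis shows that $\tau_p$ vanishes on $M-L$ and gives mass zero to every component of $U$. Moreover, $U$ misses $K_{t(p)-1}$.

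Take a partition of unity $(\lambda_i)_{i\ge1}$ subordinate to such neighborhoods $O_i$. Let $T_i$ and $W_i$ be given by Lemma \ref{l-fixed} for the corresponding pairs $(U_i,L_i)$. By convexity, the measures
\[ \nu^0_p=\mu_p,\qquad \nu^i_p=\mu_p+\big(\lambda_1(p)+\dots+\lambda_i(p)\big)\tau_p \]
lie in $\cM_\omega$, and $(\nu^{i-1}_p,\nu^i_p)\in\Omega(U_i,L_i)$ for $p\in O_i$. Let $v^i_p=T_i(\nu^{i-1}_p,\nu^i_p)$ for $p\in O_i$ and $v^i_p=id_M$ otherwise. Since $v^i_p=id_M$ whenever $\lambda_i(p)=0$, each $v^i$ is continuous, and locally in $p$ only finitely many of them differ from $id_M$. Thus $u_p=\cdots v^2_pv^1_p$ is continuous in $p$ and satisfies (i) and (iii).

The support of $u_p$ lies in the union of the $W_i$ with $\lambda_i(p)>0$. Hence it misses $K_{t(p)-1}$, and $r$ is bounded on it locally uniformly in $p$. Averaging these local bounds with a partition of unity gives $R$.
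\end{proof}

\section{Proof of Theorem 1.2 in the metrizable case}

We keep $P$ and $\mu$ as in Section 3.2, and let $a:P\to\cS(E_M)$ be continuous with $a_p\in\cS(M,\mu_p)$ for all $p$. Path-components are left to Section 5.

\begin{thmprime}
There is a continuous map $h:P\to\cH_\partial(M)$ such that, for all $p\in P$, we have $h_p\in\cH_{E_M}(M;\mu_p)$ and $c^{\mu_p}_{h_p}=a_p$, and $h_p=id_M$ if $a_p=0$.
\end{thmprime}

The condition on finite ends is used only in the next lemma.

\begin{lemma}\label{l-rep}
For every continuous $t:P\to\R$ there is a c-family $\sigma$ such that, for all $p\in P$,
\begin{itemize}
\item[(i)] $\sigma_p(C)=a_p(E_C)$ for all $C\in\cB[K_{t(p)}]$,
\item[(ii)] $-\mu_p/3\le\sigma_p\le\mu_p/3$,
\item[(iii)] $\sigma_p=0$ if $a_p=0$.
\end{itemize}
\end{lemma}

We say that such a family \emph{represents $a$ beyond $t$}.

\begin{proof}
For each $p$ the three conditions are convex in $\sigma_p$. By a partition of unity, it suffices to construct $\sigma$ near a given point $q\in P$.

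Take $d>t(q)$, and let $A_1,\dots,A_\ell$ be the components of $M-K_d$ of the form $e(K_d)$. For each $k$ we have $\mu_q(A_k)>0$, and either $\mu_q(A_k)=\infty$ or $a_q(E_{A_k})=0$. In both cases there is a continuous function $\chi_k:M\to[0,1]$ with compact support in $A_k$ such that
\[ \int\chi_k\,d\mu_p>3\,|a_p(E_{A_k})| \]
for $p=q$. These finitely many inequalities, and the inequality $t(p)<d$, persist on a neighborhood of $q$. On that neighborhood define the c-family
\[ \sigma_p=\sum_{k=1}^\ell\frac{a_p(E_{A_k})}{\int\chi_k\,d\mu_p}\;\chi_k\,\mu_p . \]
Condition (i) follows from \eqref{e-ends}. Condition (ii) holds because the $\chi_k$ have disjoint supports, and (iii) is clear.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.2$'$]
(1) \emph{Choice of the shells.}
Put $t_0=0$, $t_1=1$ and $\sigma^0=0$. The family $\sigma^0$ represents $a$ beyond $t_0$, since $\cB[K_0]=\{\emptyset,M\}$ and $a_p(E_M)=0$.

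Assume that we have continuous functions $t_j\le t_{j+1}$ and a family $\sigma^j$ representing $a$ beyond $t_j$. By Lemma \ref{l-rep}, choose $\sigma^{j+1}$ representing $a$ beyond $t_{j+1}$, and put $\tau=(-1)^j(\sigma^{j+1}-\sigma^j)$. Then $\tau_p$ vanishes on $\cB[K_{t_j(p)}]$, and $\mu_p/3\le\mu_p+\tau_p\le5\mu_p/3$. So Lemma \ref{l-moving} applies to $t_j$ and $\tau$, and yields maps $u^j$ and $R_j$. Set $t_{j+2}=\max(t_{j+1},R_j)+1$ and continue.

We now omit $p$ from the notation. For all $j\ge0$ we have $t_j\ge j$ and
\begin{equation}\label{e-shell}
u^j_\ast\mu-\mu=(-1)^j(\sigma^{j+1}-\sigma^j),\qquad \Supp u^j\subset K_{t_{j+2}-1}-K_{t_j-1}.
\end{equation}

(2) \emph{Definition of $h$.}
The shells in \eqref{e-shell} form a locally finite family in $M$, and those with indices of the same parity are disjoint. Hence
\[ f=u^0u^2u^4\cdots,\qquad g=u^1u^3u^5\cdots,\qquad h=g^{-1}f \]
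are elements of $\cH_\partial(M)$. Let $f^N$ and $g^N$ be the products of the factors of $f$ and $g$ with index $j<N$. For every $p$ we have $f=f^N$ and $g=g^N$ on $K_{N-1}$. Therefore $f$, $g$ and $h$ are continuous in $p$. If $a_p=0$, then all $\sigma^j_p$ vanish, all $u^j_p$ are the identity, and $h_p=id_M$.

Changes of measure made by homeomorphisms with disjoint supports add up. So \eqref{e-shell} gives, on every compact set,
\begin{equation}\label{e-tele}
f^N_\ast\mu-g^N_\ast\mu=\sum_{j<N}(\sigma^{j+1}-\sigma^j)=\sigma^N.
\end{equation}

(3) \emph{The mass moved by $h$.}
Fix $p$ and $B\in\cB_c(M)$. Put $C=f(B)$ and choose $N$ with $\Fr C\subset K_{N-2}$. Any homeomorphism of $M$ which is the identity on $K_{N-1}$ maps $C$ onto itself. Indeed, a component of $M-K_{N-2}$ either equals $M$ or has a frontier point in $K_{N-2}$. In the latter case it meets $K_{N-1}$, so in both cases it is mapped onto itself. The set $C$ is a union of such components and a subset of $K_{N-2}$.

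Applying this remark to the products of the factors of $f$ and $g$ with $j\ge N$, we obtain
\[ B=f^{-1}(C)=(f^N)^{-1}(C),\qquad h(B)=g^{-1}(C)=(g^N)^{-1}(C). \]
Let $K$ be a compact set containing the supports of $f^N$, $g^N$ and $\sigma^N$. The sets $B$, $h(B)$ and $C$ agree outside $K$, so $E_B=E_{h(B)}=E_C$. As $B$ is arbitrary, $h$ fixes every end. Furthermore, by \eqref{e-tele} and Lemma \ref{l-rep}\,(i),
\begin{align*}
\mu(B-h(B))-\mu(h(B)-B)&=\mu(B\cap K)-\mu(h(B)\cap K)\\
&=(f^N_\ast\mu)(C\cap K)-(g^N_\ast\mu)(C\cap K)\\
&=\sigma^N(C)=a(E_B).
\end{align*}
For relatively compact $B$ this reads $\mu(h(B))=\mu(B)$, so $h$ preserves $\mu$. For general $B$ it then reads $c^\mu_h=a$.
\end{proof}

\section{Proof of Theorem 1.2 for arbitrary parameter spaces}

It remains to apply Theorem 1.2$'$ to the universal family.

\begin{proof}[\bf Proof of Theorem 1.2]
By (M1) and the countability of $\cQ(E_M)$, the space
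\[ P_0=\{(\nu,b)\in\cM_\omega\times\cS(E_M)\mid b\in\cS(M,\nu)\} \]
is separable and metrizable. Theorem 1.2$'$, applied to its two projections, gives a map $H:P_0\to\cH_\partial(M)$. For $(\nu,b)\in P_0$, the path $\theta\mapsto H(\nu,\theta b)$, $0\le\theta\le1$, joins $id_M$ to $H(\nu,b)$ within $\cH_\partial(M;\nu)$. Hence
\[ H(\nu,b)\in\cH_\partial(M;\nu)_1\subset\cH_\partial(M;\omega\mbox{-reg})_1. \]
For arbitrary $P$, $\mu$ and $a$, the map $h_p=H(\mu_p,a_p)$ has all the stated properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1]
Take $s(b)=H(\omega,b)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary 1.1]
We argue as in \cite{Ya1}. The map $(k,b)\mapsto s(b)k$ from ${\rm Ker}\,c^\omega\times\cS(M,\omega)$ to $\cH_{E_M}(M;\omega)$ has the continuous inverse $h\mapsto(s(c^\omega_h)^{-1}h,\,c^\omega_h)$. Since $s(0)=id_M$, contracting the second factor linearly to $0$ gives the strong deformation retraction.
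\end{proof}

\end{document}
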